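\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{parskip,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{algorithm,algpseudocode,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Near-Optimal Regret for Single-Leg Revenue Management\\ with Censored Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-leg revenue management over $T$ flights. Before each flight, a seller with $C$ seats and $n$ fare classes sets nested booking limits, and afterwards it sees only the bookings that it accepted. Existing learning guarantees assume that demand is stationary, that the classes are independent, and that low fares arrive before high fares. Under these assumptions, \citet{agarwal} obtain regret $\tO(nC^{3/2}\sqrt T+nC^2)$. We remove all three assumptions and improve the rate. Our algorithm has regret $\tO(C\sqrt{nT})$ with high probability against the best booking limits in hindsight, when an adaptive adversary chooses the requests and their order. We first show that the minimax regret is $\Theta(C\sqrt{T\log n})$ if rejected requests are observed. We then construct, from sales alone, an unbiased estimate of the revenue of every vector of booking limits. Finally, we prove an $\Omega(C\sqrt{nT})$ lower bound for every capacity and every $T\ge n^7$, so that at long horizons censoring costs a factor of $\sqrt n$, up to logarithms. The algorithm runs in polynomial time for fixed $n$. Unless $\mathrm{NP}=\mathrm{RP}$, no learner that plays booking limits achieves such regret in time polynomial in both $n$ and $C$.
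\end{abstract}

\section{Introduction}

Airlines, railways and hotels sell identical units of capacity at several fares. A seat sold cheaply is lost to a later customer who would pay more, while a seat held back may stay empty. Balancing these risks on one flight is the single-leg problem, the founding problem of revenue management \citep{littlewood,talluri}. The standard control is a vector of \emph{nested booking limits}, which caps, for each fare, the number of seats sold at that fare or below. These limits have to be learned from past flights, and the records of past flights are censored: once a class closes, its demand is no longer seen. The limits thus determine both today's revenue and tomorrow's data. Ignoring this dependence can drive revenue down over time \citep{cooper}, and a large literature fits statistical models to recover the missing demand \citep{guo}.

\citet{vanryzin} show that such models can be avoided. They update the limits directly from sales and prove convergence to the optimum. \citet{kunnumkal} treat discrete demand, and \citet{huh} obtain regret of order $\sqrt T$ over $T$ flights with a gradient method. More recently, \citet{agarwal} give a finite-time bound for arbitrary discrete demand distributions, which is $\tO(nC^{3/2}\sqrt T+nC^2)$ for $n$ classes and $C$ seats.

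All of these results concern the classical static model: demand has the same distribution on every flight, the classes are independent, and they book in increasing order of fare. The optimal limits then solve a dynamic program, one class at a time. Seasons, events that raise demand in several classes at once, and interleaved bookings all break this structure. \citet{ball} allow arbitrary sequences of requests, but they study the competitive ratio on a single flight, where there is nothing to learn from. For repeated flights with arbitrary requests, one can treat each vector of limits as a bandit arm, but there are $\binom{C+n-1}{n-1}$ such arms. This raises two questions:

\begin{quote}
\centering
\emph{$(i)$ Is regret $\mathrm{poly}(n,C)\sqrt T$ possible from sales alone, with no statistical assumption on demand?\\
$(ii)$ How much does the seller lose by not seeing the requests that it rejects?}
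\end{quote}

We answer the first question with a bound of $\tO(C\sqrt{nT})$. For the second, we show that at long horizons censoring multiplies the minimax regret by $\sqrt n$, up to logarithmic factors.

\subsection{Original Contributions}

We consider arbitrary request sequences and compete with the best fixed booking limits. Our results are the following.
\begin{itemize}
\item \textbf{Minimax regret under full feedback.} If all requests are observed, the minimax regret is $\Theta(C\sqrt{T\log n})$ for $T\ge\log_2 n$. Revenue is Lipschitz in the limits, with a constant independent of $n$, which allows us to run exponential weights over a hierarchy of roundings.
\item \textbf{High-probability regret under censored feedback.} Our main result is a bound of $\tO(C\sqrt{nT})$ against an adaptive adversary. We divide the seats into $n$ buckets so that, while a bucket is nonempty, the seller sees every request that could affect the same bucket under any other limits. This gives an unbiased revenue estimate whose Lipschitz constant is $\tO(n)$ in expectation.
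\item \textbf{Statistical and computational lower bounds.} Under censored feedback, regret $\Omega(C\sqrt{nT})$ is unavoidable once $T\ge n^5\min\{n,C\}^2$. This holds for i.i.d.\ flights with low fares arriving first, and for sellers who may revise their controls during a flight. We also show that the running time of a learner that plays booking limits cannot be polynomial in both $n$ and $C$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{itemize}

Table~\ref{tab} compares the bounds. In the static model, our rate improves on the leading term of \citet{agarwal} by a factor of $\sqrt{nC}$, although their algorithm runs in polynomial time for all $n$. Our upper bound holds at every horizon, but we do not determine the minimax rate below the threshold stated above.

\begin{table}[t]
\centering\small
\caption{Regret with $n$ classes, $C$ seats and $T$ flights. The lower bounds in the first and last rows require $T\ge\log_2n$ and $T\ge n^5\min\{n,C\}^2$, respectively.}
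\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc|cc}
\toprule
\textbf{Feedback}&\textbf{Demand}&\citet{agarwal}&\textbf{This paper}\\
\midrule
Full&adversarial&--&$\Theta(C\sqrt{T\log n})$\\
\midrule
Censored&static model&$\tO(nC^{3/2}\sqrt T+nC^2)$&$\tO(C\sqrt{nT})$\\
&adversarial&--&$\widetilde\Theta(C\sqrt{nT})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}

In the static model with known distributions, nested booking limits are optimal among all policies \citep{brumelle,talluri}. Distribution-free guarantees for a single flight are given by \citet{ball}, by \citet{lan} when bounds on demand are known, and by \citet{balseiro} when a forecast is available. We use their model of a flight. The learning results closest to ours are those discussed above. The bound that we quote from \citet{agarwal} is their general rate $\tO(n(\sqrt{kT}+k)f_{\max})$, with support size $k=C+1$ and maximal revenue $f_{\max}=C$. They point out that their class of problems as a whole is not learnable against an adversary.

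Adversarial learning from censored data is better understood when each loss depends on a single decision variable. Examples are the newsvendor problem \citep{lugosi}, reserve prices \citep{chaining}, and market making, where the utility splits into a bid term and an ask term \citep{vischi}. These works reweight observations by how likely they were to be seen, as in learning with feedback graphs \citep{alon}. The resulting sum of ratios is logarithmic when observations are ordered; see, for instance, \citet[Lemma~4.2]{vischi}. Our Lemma~\ref{lem:log} is a version of this bound. The additional difficulty here is that the $n$ limits interact through a shared capacity. Opening a cheap class reveals its demand but can hide that of an expensive one, so in general no action reveals the revenue of all the others.

Our sampling rule is nested exponential weights \citep{martin}, applied to partitions of decreasing diameter as in algorithmic chaining \citep{gaillard,chaining}. Adding an optimistic bias to obtain high-probability bounds goes back to \citet{auer}.

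\section{Preliminaries}

A flight has $C\ge1$ seats and $n\ge2$ classes with known fares $0\le r_1\le\dots\le r_n\le1$. We write $[n]=\{1,\dots,n\}$. The set of nested booking limits is
\[
\cB=\{b\in\mathbb Z^n:0\le b_1\le\dots\le b_n=C\},
\]
and we put $b_0=0$. Demand is a finite sequence $\sigma$ of requests, each for one seat in one class. The limits $b$ process the requests in order. A request of class $j$ is accepted if and only if, for every $i\ge j$, fewer than $b_i$ requests of classes $1,\dots,i$ have been accepted so far. The revenue $u(b;\sigma)\in[0,C]$ is the sum of the accepted fares. The same rule defines $u(b;\sigma)$ for any nondecreasing $b\in\mathbb Z_{\ge0}^n$.

The learner sells $T$ flights. Round $t$ proceeds as follows.
\begin{enumerate}
\item The adversary fixes a hidden sequence $\sigma_t$, which may depend on $B_1,\dots,B_{t-1}$.
\item The learner chooses $B_t\in\cB$ and earns $u_t(B_t)$, where $u_t(b)\coloneqq u(b;\sigma_t)$.
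\item Under \emph{full feedback}, the learner sees $\sigma_t$. Under \emph{censored feedback}, it sees only the classes of the accepted requests, in their order of arrival.
\end{enumerate}
Censored feedback includes no arrival times and no count of rejected requests. As in the works on booking limits cited above, a rejected customer does not switch to another class.

\subsection{Performance Metric}

The regret of the learner is the random variable
\[
R_T=\max_{b\in\cB}\sum_{t=1}^Tu_t(b)-\sum_{t=1}^Tu_t(B_t).
\]
In the static model some $b\in\cB$ is an optimal policy, so $\E[R_T]$ also bounds the regret against the optimal policy that knows the distributions.

We write $\E_t$ for expectation given $\sigma_t$ and all earlier rounds, and $\ip pf=\sum_bp(b)f(b)$. Lipschitz constants refer to $\|\cdot\|_\infty$. Logarithms are natural unless a base is shown, and $\tO$ hides logarithmic factors in $n$, $C$, $T$ and the inverse failure probability.

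\section{Warm up: Full Feedback}\label{sec:full}

We first suppose that rejected requests are observed. This case introduces our sampling rule and provides the benchmark for the cost of censoring.

\subsection{Algorithm}

Let $H=\lceil\log_2(C+1)\rceil$, so that $C<2^H\le2C$. For $h=0,\dots,H$, partition $\cB$ into \emph{cells of level $h$} according to the vector $(\lfloor b_j/2^{H-h}\rfloor)_{j\in[n]}$. The cells form a tree with root $\cB$ and singleton leaves. A cell of level $h-1$ has diameter less than $D_h\coloneqq2^{H-h+1}$. There are at most $n^{2^h}$ cells of level $h$, because the first $n-1$ rounded coordinates are nondecreasing and are therefore determined by how often each of the $2^h$ values occurs.

Fix rates $\eta_1,\dots,\eta_H>0$ and a score $F\colon\cB\to\mathbb R$. Set $\Phi_{\{b\}}(F)=F(b)$ at the leaves. For a cell $v$ of level $h-1$ with children $\mathrm{ch}(v)$, set
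\[
\Phi_v(F)=\frac1{\eta_h}\log\Bigg(\frac1{|\mathrm{ch}(v)|}\sum_{w\in\mathrm{ch}(v)}e^{\eta_h\Phi_w(F)}\Bigg),
\]
and let $\Phi(F)$ be the value at the root. Let $p[F]$ be the distribution of the leaf reached by descending from the root, choosing a child $w$ of level $h$ with probability proportional to $e^{\eta_h\Phi_w(F)}$. Algorithm~\ref{alg:full} uses cumulative revenue as the score.

\begin{algorithm}[!htp]
\caption{Booking Limits with Full Feedback}\label{alg:full}
\begin{algorithmic}[1]
\State Set $F_0\gets0$ and $\eta_h\gets D_h^{-1}\sqrt{2^{h+1}\log(n)/T}$ for $h\in[H]$
\For{$t=1,\dots,T$}
\State Play $B_t\sim p[F_{t-1}]$, observe $\sigma_t$, and set $F_t\gets F_{t-1}+u_t$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical Results}

Moving every limit by one seat can change the decision on many requests. The first lemma shows that these changes nearly cancel, whatever the order of arrival.

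\begin{restatable}{lemma}{lemLip}\label{lem:lip}
For every $\sigma$ and all nondecreasing $b,b'\in\mathbb Z^n_{\ge0}$, we have $|u(b;\sigma)-u(b';\sigma)|\le2\|b-b'\|_\infty$.
\end{restatable}

The second lemma describes how $\Phi$ responds to a Lipschitz change of the score. Parts (a) and (b) are the usual exponential-weights inequalities, applied level by level. The error in part (c) is linear in the Lipschitz constant, which will matter when that constant is random and occasionally large.

\begin{restatable}{lemma}{lemPot}\label{lem:pot}
Let $F,f\colon\cB\to\mathbb R$, where $f$ is $L$-Lipschitz, and let $\Psi=\sum_{h=1}^H2^h\log(n)/\eta_h$.
\begin{enumerate}[(a)]
\item $\Phi(0)=0$ and $\max_bF(b)\le\Phi(F)+\Psi$.
\item $\ip{p[F]}f\le\Phi(F+f)-\Phi(F)\le\ip{p[F]}f+\frac{L^2}8\sum_{h=1}^H\eta_hD_h^2$.
\item If $\eta_h=\eta/D_h$ for all $h$, $f\ge0$ and $\kappa\coloneqq\eta HL\le1$, then
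\[
\Phi(F+f)-\Phi(F)\le(1+2\kappa)\ip{p[F]}f,\qquad
\Phi(F-f)-\Phi(F)\le-(1-\kappa)\ip{p[F]}f.
\]
\end{enumerate}
\end{restatable}

\begin{restatable}{theorem}{thmFull}\label{thm:full}
Algorithm~\ref{alg:full} satisfies $\E[R_T]\le14C\sqrt{T\log n}$. For every $\delta\in(0,1)$, with probability at least $1-\delta$ it satisfies $R_T\le14C\sqrt{T\log n}+C\sqrt{T\log(1/\delta)}$.
\end{restatable}

Level $h$ contributes regret of order $2^{-h/2}C\sqrt{T\log n}$, so the coarsest levels dominate. Theorem~\ref{thm:lbfull} shows that this rate is optimal.

\section{Near-Optimal Bounds for Censored Feedback}\label{sec:cens}

We now turn to the case in which only sales are recorded. A flight sold under one vector of limits need not reveal the revenue of another. We therefore split revenue into parts that can be observed separately.

\subsection{Algorithm}

Given $b$, place $b_k-b_{k-1}$ seats in \emph{bucket $k$}, for each $k\in[n]$. A request of class $j$ takes a seat from the highest nonempty bucket among $1,\dots,j$, and is rejected if there is none. This is a familiar way to picture nesting, and Lemma~\ref{lem:bucket} verifies that it accepts the same requests as $b$. To avoid treating unsold seats separately, we append to $\sigma_t$ a block of $C$ dummy requests of class $n$ with fare zero. Every $b\in\cB$ then sells exactly $C$ seats, and its revenue is unchanged.

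Fix a round $t$. Call a request \emph{$k$-eligible} if its class is at least $k$. For $k\in[n]$ and $i\in[C]$, consider the $i$-th $k$-eligible request and define, suppressing the index $t$:
\begin{itemize}
\item $\rho_{k,i}$, its fare;
\item $g_{k,i}(b)$, the number of seats in bucket $k$ just before it arrives, under $b$;
\item $x_{k,i}(b)$, the indicator that it takes a seat from bucket $k$, under $b$.
\end{itemize}
While bucket $k$ is nonempty, every $k$-eligible request is accepted. The bucket is therefore empty after $C$ such requests. Putting $g_{k,C+1}=0$, we get
\begin{equation}\label{eq:dec}
x_{k,i}=g_{k,i}-g_{k,i+1},\qquad u_t(b)=\sum_{k=1}^n\sum_{i=1}^C\rho_{k,i}\,x_{k,i}(b).
\end{equation}

Let $\beta^k\in\cB$ be the limits that place all seats in bucket $k$, that is, $\beta^k_j=C\ind{j\ge k}$. The learner draws $B_t$ from a distribution $q_t$ that gives mass at least $\gamma/n$ to each $\beta^k$. Since $g_{k,i}(\beta^k)=C-i+1$, the expected content of the bucket satisfies
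\begin{equation}\label{eq:G}
G_{k,i}\coloneqq\ip{q_t}{g_{k,i}}\ge\frac\gamma n(C-i+1).
\end{equation}
We weight each term of~\eqref{eq:dec} by the ratio of the realized content of the bucket to its expected content. This gives the estimate $\hat u_t$ below, together with a scalar $Z_t$ that measures its size:
\begin{equation}\label{eq:est}
\hat u_t(b)=\sum_{k=1}^n\sum_{i=1}^C\rho_{k,i}\,x_{k,i}(b)\,\frac{g_{k,i}(B_t)}{G_{k,i}},
\qquad
Z_t=\sum_{k=1}^n\sum_{i=1}^C\frac{x_{k,i}(B_t)}{G_{k,i}}.
\end{equation}
Algorithm~\ref{alg:cens} adds a slightly inflated copy of $\hat u_t$ to the score. Its parameters are
\begin{equation}\label{eq:par}
\Lambda=2\log(enCT),\qquad\eta=\frac1{128\Lambda\sqrt{nT}},\qquad\gamma=128\eta nH^2,\qquad\eta_h=\frac\eta{D_h}.
\end{equation}
We assume $T\ge4nH^2$ in this section, since otherwise every learner has $R_T\le CT\le2CH\sqrt{nT}$. As $H\le\Lambda$, we then have $\gamma\le H\sqrt{n/T}\le1/2$.

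\begin{algorithm}[!htp]
\caption{Booking Limits with Censored Feedback}\label{alg:cens}
\begin{algorithmic}[1]
\State Set $F_0\gets0$ and choose the parameters as in~\eqref{eq:par}
\For{$t=1,\dots,T$}
\State Set $p_t\gets p[F_{t-1}]$ and $q_t\gets(1-\gamma)p_t+\gamma\,\mathrm{Unif}\{\beta^1,\dots,\beta^n\}$
\State Play $B_t\sim q_t$ and observe the accepted requests
\State Compute $\hat u_t$ and $Z_t$ from~\eqref{eq:est}, and set $\kappa_t\gets32\eta HZ_t$
\State Set $\tilde u_t\gets(1+4\kappa_t)\hat u_t$ and $F_t\gets F_{t-1}+\tilde u_t$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Theoretical Results}

The denominators $G_{k,i}$ depend on the hidden sequence, so we must first check that the algorithm can be implemented. It turns out that each denominator is known whenever it is needed.

\begin{restatable}{lemma}{lemRec}\label{lem:rec}
Censored feedback determines $g_{k,i}(B_t)$ for all $k$ and $i$. If $g_{k,i}(B_t)>0$, it also determines $\rho_{k,i}$, $x_{k,i}(b)$ and $g_{k,i}(b)$ for every $b\in\cB$. Consequently, the learner can compute $\hat u_t$ and $Z_t$. Moreover, $\E_t[\hat u_t(b)]=u_t(b)$ for every $b\in\cB$.
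\end{restatable}

The weights in~\eqref{eq:est} are large only when a bucket is nearly empty in expectation, and such a bucket has few seats left to sell. As a result, each bucket contributes only a logarithmic term.

\begin{restatable}{lemma}{lemLog}\label{lem:log}
In every round, $\sum_{i=1}^C\ip{q_t}{x_{k,i}}/G_{k,i}\le\Lambda$ for each $k\in[n]$. Furthermore,
\[
\E_t[Z_t]\le n\Lambda,\qquad\ip{p_t}{\hat u_t}\le2C\Lambda,\qquad Z_t\le\frac{nH}\gamma.
\]
\end{restatable}

The last two bounds hold for every realization of $B_t$. This is the reason for weighting by the content of a bucket, rather than by the indicator that it is nonempty. The next lemma shows that the estimate inherits the regularity of the revenue.

\begin{restatable}{lemma}{lemEstLip}\label{lem:estlip}
In every round, $0\le\hat u_t\le CZ_t$, and $\hat u_t$ is $16Z_t$-Lipschitz on $\cB$.
\end{restatable}

Combining these facts with Lemma~\ref{lem:pot}(c) gives our main result.

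\begin{restatable}{theorem}{thmMain}\label{thm:main}
For all fares, every adaptive adversary and every $\delta\in(0,1)$, with probability at least $1-\delta$, Algorithm~\ref{alg:cens} satisfies
\[
R_T=\cO\Big(C\sqrt{nT}\,\log(2C)\log(nCT)\log(n/\delta)\Big),
\]
where the implied constant is universal.
\end{restatable}

The parameters do not depend on $\delta$, so integrating the tail gives $\E[R_T]=\tO(C\sqrt{nT})$. Each round takes $\mathrm{poly}(n,C)\binom{C+n-1}{n-1}$ arithmetic operations, which is polynomial when either $n$ or $C$ is fixed.

\section{Lower Bounds}\label{sec:lb}

Our lower bounds use the fares $r_1=\dots=r_{n-1}=1/2$ and $r_n=1$, with classes arriving in increasing order. A flight is then described by a demand vector $(d_1,\dots,d_n)$.

In the first two theorems, the learner may use an arbitrary \emph{control} on each flight. A control offers each class $j$ some number of the remaining seats, chosen as a function of the earlier sales on that flight, and sells the minimum of that number and $d_j$. Booking limits are the special case in which the offer is $b_j$ minus the number of seats already sold.

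\begin{restatable}{theorem}{thmLBfull}\label{thm:lbfull}
For all $n\ge2$ and $C,T\ge1$, and every learner with full feedback, there is an oblivious adversary for which $\E[R_T]\ge\frac C8\sqrt{T\min\{T,\lfloor\log_2n\rfloor\}}$.
\end{restatable}

\begin{restatable}{theorem}{thmLBcens}\label{thm:lbcens}
There is a universal constant $c>0$ with the following property. For all $n\ge2$ and $C,T\ge1$, and every learner with censored feedback, there is a distribution of demand vectors such that i.i.d.\ flights give
\[
\E[R_T]\ge c\,C\min\{\sqrt{nT},\,T^{4/7}\}.
\]
If $T\ge n^5\min\{n,C\}^2$, there is such a distribution with $\E[R_T]\ge c\,C\sqrt{nT}$.
\end{restatable}

The proof hides a slightly better action among the limits $\beta^k$. The usual bandit argument does not suffice, because a seller with many seats could test all classes on one flight by offering a few seats to each. We add background demand that makes small offers uninformative. We also add flights that impose a cost on any control making informative offers to more than one class.

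Finally, the exponential running time of our algorithms cannot be made polynomial, even with full feedback.

\begin{restatable}{theorem}{thmHard}\label{thm:hard}
Fix $\varepsilon>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no learner that plays booking limits runs in time $\mathrm{poly}(n,C,T)$ and guarantees $\E[R_T]\le\mathrm{poly}(n,C)\,T^{1-\varepsilon}$. This holds even for i.i.d.\ flights and full feedback.
\end{restatable}

\begin{thebibliography}{99}\small

\bibitem[Agarwal et~al.(2024)]{agarwal}
A.~Agarwal, R.~Ghuge, V.~Nagarajan, and Z.~Zhuo. Semi-bandit learning for monotone stochastic optimization. arXiv:2312.15427. Preliminary version by the first three authors in \emph{FOCS}, 2024.

\bibitem[Alon et~al.(2017)]{alon}
N.~Alon, N.~Cesa-Bianchi, C.~Gentile, S.~Mannor, Y.~Mansour, and O.~Shamir. Nonstochastic multi-armed bandits with graph-structured feedback. \emph{SIAM Journal on Computing}, 46(6), 2017.

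\bibitem[Auer et~al.(2002)]{auer}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32(1), 2002.

\bibitem[Ball and Queyranne(2009)]{ball}
M.~O. Ball and M.~Queyranne. Toward robust revenue management: Competitive analysis of online booking. \emph{Operations Research}, 57(4), 2009.

\bibitem[Balseiro et~al.(2022)]{balseiro}
S.~R. Balseiro, C.~Kroer, and R.~Kumar. Single-leg revenue management with advice. arXiv:2202.10939, 2022.

\bibitem[Ben-David et~al.(2009)]{bendavid}
S.~Ben-David, D.~P\'al, and S.~Shalev-Shwartz. Agnostic online learning. In \emph{COLT}, 2009.

\bibitem[Brumelle and McGill(1993)]{brumelle}
S.~L. Brumelle and J.~I. McGill. Airline seat allocation with multiple nested fare classes. \emph{Operations Research}, 41(1), 1993.

\bibitem[Cesa-Bianchi et~al.(2017)]{chaining}
N.~Cesa-Bianchi, P.~Gaillard, C.~Gentile, and S.~Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. In \emph{COLT}, 2017.

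\bibitem[Cooper et~al.(2006)]{cooper}
W.~L. Cooper, T.~Homem-de-Mello, and A.~J. Kleywegt. Models of the spiral-down effect in revenue management. \emph{Operations Research}, 54(5), 2006.

\bibitem[Gaillard and Gerchinovitz(2015)]{gaillard}
P.~Gaillard and S.~Gerchinovitz. A chaining algorithm for online nonparametric regression. In \emph{COLT}, 2015.

\bibitem[Guo et~al.(2012)]{guo}
P.~Guo, B.~Xiao, and J.~Li. Unconstraining methods in revenue management systems: Research overview and prospects. \emph{Advances in Operations Research}, article 270910, 2012.

\bibitem[Huh and Rusmevichientong(2014)]{huh}
W.~T. Huh and P.~Rusmevichientong. Online sequential optimization with biased gradients: Theory and applications to censored demand. \emph{INFORMS Journal on Computing}, 26(1), 2014.

\bibitem[Kunnumkal and Topaloglu(2009)]{kunnumkal}
S.~Kunnumkal and H.~Topaloglu. A stochastic approximation method for the single-leg revenue management problem with discrete demand distributions. \emph{Mathematical Methods of Operations Research}, 70, 2009.

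\bibitem[Lan et~al.(2008)]{lan}
Y.~Lan, H.~Gao, M.~O. Ball, and I.~Karaesmen. Revenue management with limited demand information. \emph{Management Science}, 54(9), 2008.

\bibitem[Littlewood(1972)]{littlewood}
K.~Littlewood. Forecasting and control of passenger bookings. In \emph{AGIFORS Symposium Proceedings}, volume~12, 1972.

\bibitem[Lugosi et~al.(2024)]{lugosi}
G.~Lugosi, M.~G. Markakis, and G.~Neu. On the hardness of learning from censored and nonstationary demand. \emph{INFORMS Journal on Optimization}, 6(2), 2024.

\bibitem[Martin et~al.(2022)]{martin}
M.~Martin, P.~Mertikopoulos, T.~Rahier, and H.~Zenati. Nested bandits. In \emph{ICML}, 2022.

\bibitem[Talluri and van Ryzin(2004)]{talluri}
K.~T. Talluri and G.~J. van Ryzin. \emph{The Theory and Practice of Revenue Management}. Springer, 2004.

\bibitem[Van Ryzin and McGill(2000)]{vanryzin}
G.~van Ryzin and J.~McGill. Revenue management without forecasting or optimization: An adaptive algorithm for determining airline seat protection levels. \emph{Management Science}, 46(6), 2000.

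\bibitem[Vischi et~al.(2026)]{vischi}
M.~E. Vischi, F.~E. Stradi, and A.~Marchesi. Optimal regret for online market making with limit order book. arXiv preprint, October 2026.

\end{thebibliography}

\appendix
\section*{Appendix}
The proofs follow the order of the main text.
\begin{itemize}
\item Appendix~\ref{app:full} treats full feedback (Section~\ref{sec:full}).
\item Appendix~\ref{app:cens} treats censored feedback (Section~\ref{sec:cens}).
\item Appendix~\ref{app:lb} contains the lower bounds (Section~\ref{sec:lb}).
\end{itemize}

\section{Full Feedback}\label{app:full}

\lemLip*
\begin{proof}
Let $\varepsilon=\|b-b'\|_\infty$. Let $a_j$ and $a'_j$ be the running numbers of accepted requests of classes $1,\dots,j$ under $b$ and $b'$. Fix $j$. We claim that $a_j-a'_j\le\varepsilon$ at all times.

The difference increases only when a request of some class $k\le j$ is accepted by $b$ and rejected by $b'$. Consider the counts just after such a request. Let $i$ be the largest index with $a'_i=b'_i$, which exists because of the rejection. Then $a_i-a'_i\le b_i-b'_i\le\varepsilon$. Since a limit that has been reached stays reached, we can argue as follows.
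\begin{itemize}
\item If $i\le j$, then $b'$ has rejected no request of class greater than $i$. Hence $a_j-a_i\le a'_j-a'_i$.
\item If $i>j$, then $b$ has rejected no request of class greater than $j$, because it has just accepted one of class $k\le j$. Hence $a_i-a_j\ge a'_i-a'_j$.
\end{itemize}
In both cases $a_j-a'_j\le a_i-a'_i\le\varepsilon$, which proves the claim. By symmetry, the final counts satisfy $|a_j-a'_j|\le\varepsilon$. To conclude, write
\[
u(b;\sigma)=r_na_n-\sum_{j<n}(r_{j+1}-r_j)a_j
\]
and note that the absolute values of the coefficients sum to $2r_n-r_1\le2$.
\end{proof}

\lemPot*
\begin{proof}
(a) The identity $\Phi(0)=0$ is immediate. If $w$ is a child of $v$ and has level $h$, then $\Phi_v(F)\ge\Phi_w(F)-2^h\log(n)/\eta_h$. Apply this along the path to a maximizer of $F$.

(b) Let $I_v=\Phi_v(F+f)-\Phi_v(F)$. For $v$ of level $h-1$, let $\E_w$ denote expectation over the child of $v$ chosen in the definition of $p[F]$. Then
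\begin{equation}\label{eq:inc}
I_v=\eta_h^{-1}\log\E_w\big[e^{\eta_hI_w}\big].
\end{equation}
By induction, $I_v$ lies between the minimum and the maximum of $f$ on $v$. The values $I_w$ of the children of $v$ therefore lie in an interval of length $LD_h$. Jensen's inequality and Hoeffding's lemma give $\E_w[I_w]\le I_v\le\E_w[I_w]+\eta_hL^2D_h^2/8$. Iterating over the levels proves (b).

(c) Fix $s\in\{1,-1\}$ and let $J_v=s(\Phi_v(F+sf)-\Phi_v(F))$. Again $J_v$ lies between the minimum and the maximum of $f$ on $v$. For a child $w$ of $v$, put $X_w=J_w-\min_{b\in v}f(b)$. Then $0\le X_w\le J_w$ and $\eta_hX_w\le\eta L\le1$. Using~\eqref{eq:inc} for $sf$, together with $e^y\le1+y+y^2$ for $|y|\le1$ and $\log(1+y)\le y$, we obtain
\[
sJ_v\le s\,\E_w[J_w]+\eta_h\E_w[X_w^2]\le(s+\eta L)\,\E_w[J_w].
\]
For $s=1$, iteration gives $J_{\cB}\le(1+\eta L)^H\ip{p[F]}f$, and $(1+\eta L)^H\le e^\kappa\le1+2\kappa$. For $s=-1$, it gives $J_{\cB}\ge(1-\eta L)^H\ip{p[F]}f$, and $(1-\eta L)^H\ge1-\kappa$.
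\end{proof}

\thmFull*
\begin{proof}
Let $p_t=p[F_{t-1}]$. Apply Lemma~\ref{lem:pot}(a,b) with $L=2$, as Lemma~\ref{lem:lip} permits. Since $D_h\le4C2^{-h}$,
\begin{align*}
\max_bF_T(b)-\sum_{t=1}^T\ip{p_t}{u_t}
&\le\sum_{h=1}^H\Big(\frac{2^h\log n}{\eta_h}+\frac{T\eta_hD_h^2}2\Big)
=\sum_{h=1}^HD_h\sqrt{2^{h+1}T\log n}\\
&\le\frac{4\sqrt2}{\sqrt2-1}\,C\sqrt{T\log n}\le14C\sqrt{T\log n}.
\end{align*}
The variables $\ip{p_t}{u_t}-u_t(B_t)$ are martingale differences, each with conditional range of length at most $C$. Taking expectations gives the first claim, and the Azuma--Hoeffding inequality gives the second.
\end{proof}

\section{Censored Feedback}\label{app:cens}

We begin by justifying the description of booking limits in terms of buckets.

\begin{lemma}\label{lem:bucket}
For every nondecreasing $b\in\mathbb Z^n_{\ge0}$, the bucket rule and the limits $b$ accept the same requests.
\end{lemma}
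\begin{proof}
Suppose that the two rules have agreed so far and that a request of class $j$ arrives. Let $a_i$ be the number of requests of classes $1,\dots,i$ already accepted. These requests hold seats from buckets $1,\dots,i$, which initially contained $b_i$ seats. If some bucket among $1,\dots,j$ is nonempty, then $a_i<b_i$ for all $i\ge j$, and both rules accept.

Otherwise, let $i\ge j$ be the largest index such that buckets $1,\dots,i$ are all empty. Either $i=n$, or bucket $i+1$ has been nonempty throughout. In both cases, no request of class greater than $i$ has taken a seat from buckets $1,\dots,i$. Thus $a_i=b_i$, and both rules reject.
\end{proof}

The next proofs use the following \emph{locality} property. A request of class below $k$ does not touch buckets $k,\dots,n$. A request of class $j\ge k$ takes a seat from the highest nonempty bucket among $k,\dots,j$ if there is one, and otherwise leaves buckets $k,\dots,n$ unchanged. Hence the evolution of these buckets depends only on their initial sizes and on the $k$-eligible requests.

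\lemRec*
\begin{proof}
Rejected requests change no bucket. The learner can therefore follow its own buckets by replaying the accepted requests and then the dummies. Until bucket $k$ becomes empty, all $k$-eligible requests are accepted, so they coincide with the $k$-eligible requests of the replay. This determines $g_{k,i}(B_t)$ for every $i$. If $g_{k,i}(B_t)>0$, it also determines the first $i$ of the $k$-eligible requests. By locality, these determine $\rho_{k,i}$, $x_{k,i}(b)$ and $g_{k,i}(b)$ for every $b$, and hence also $G_{k,i}$.

If $g_{k,i}(B_t)=0$, the corresponding terms of both sums in~\eqref{eq:est} vanish. Thus $\hat u_t$ and $Z_t$ are computable. Finally, $\E_t[g_{k,i}(B_t)]=G_{k,i}>0$, so unbiasedness follows from~\eqref{eq:dec}.
\end{proof}

\lemLog*
\begin{proof}
By~\eqref{eq:dec}, $\ip{q_t}{x_{k,i}}=G_{k,i}-G_{k,i+1}$, where $G_{k,C+1}=0$. We have $G_{k,1}\le C$, and $G_{k,C}\ge\gamma/n$ by~\eqref{eq:G}. Applying $1-y\le\log(1/y)$ to the terms with $i<C$ gives
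\[
\sum_{i=1}^C\frac{G_{k,i}-G_{k,i+1}}{G_{k,i}}\le1+\log\frac{G_{k,1}}{G_{k,C}}\le1+\log\frac{nC}\gamma.
\]
By~\eqref{eq:par}, $nC/\gamma=C\Lambda\sqrt{nT}/H^2\le\Lambda nCT$. The right-hand side is therefore at most $\Lambda/2+\log\Lambda\le\Lambda$. Summing over $k$ gives $\E_t[Z_t]\le n\Lambda$.

Next, $p_t\le2q_t$, $\rho_{k,i}\le1$ and $g_{k,i}(B_t)\le g_{k,1}(B_t)$. Since the initial bucket sizes sum to $C$,
\[
\ip{p_t}{\hat u_t}\le2\sum_{k=1}^ng_{k,1}(B_t)\sum_{i=1}^C\frac{\ip{q_t}{x_{k,i}}}{G_{k,i}}\le2C\Lambda.
\]

Finally, $Z_t$ has one nonzero term for each of the $C$ sales made by $B_t$, including sales to dummies. Suppose that the $s$-th sale is from bucket $k$ and goes to the $i$-th $k$-eligible request. All earlier $k$-eligible requests were accepted, so $i\le s$. By~\eqref{eq:G} and $C<2^H$,
\[
Z_t\le\frac n\gamma\sum_{s=1}^C\frac1{C-s+1}\le\frac{nH}\gamma.\qedhere
\]
\end{proof}

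\lemEstLip*
\begin{proof}
Let $V_{k,i}(b)=\sum_{l\le i}\rho_{k,l}x_{k,l}(b)$, with $V_{k,0}=0$. We first show that $V_{k,i}$ is $8$-Lipschitz. Let $\sigma'$ be the prefix of $\sigma_t$ that ends with the $i$-th $k$-eligible request, with any dummies removed. For $k\in[n+1]$, define $b^{[k]}$ by $b^{[k]}_j=\max\{b_j-b_{k-1},0\}$. These limits have empty buckets $1,\dots,k-1$ and the same buckets $k,\dots,n$ as $b$. By locality, $u(b^{[k]};\sigma')$ is the revenue that $b$ earns on $\sigma'$ from buckets $k,\dots,n$. Hence
\[
V_{k,i}(b)=u(b^{[k]};\sigma')-u(b^{[k+1]};\sigma').
\]
Each map $b\mapsto b^{[k]}$ is $2$-Lipschitz, so the claim follows from Lemma~\ref{lem:lip}.

Now put $w_{k,i}=1/G_{k,i}$ and $w_{k,0}=0$. These weights are nondecreasing in $i$. Substituting $g_{k,i}(B_t)=\sum_{l\ge i}x_{k,l}(B_t)$ in~\eqref{eq:est} gives $\hat u_t=\sum_{k,l}x_{k,l}(B_t)A_{k,l}$, where
\[
A_{k,l}=\sum_{i=1}^lw_{k,i}(V_{k,i}-V_{k,i-1})=\sum_{i=1}^l(w_{k,i}-w_{k,i-1})(V_{k,l}-V_{k,i-1}).
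\]
In the last sum, the coefficients are nonnegative and add up to $w_{k,l}$. Each function $V_{k,l}-V_{k,i-1}$ is $16$-Lipschitz and takes values in $[0,C]$. Thus $A_{k,l}$ is $16w_{k,l}$-Lipschitz and takes values in $[0,Cw_{k,l}]$. The lemma follows because $Z_t=\sum_{k,l}x_{k,l}(B_t)w_{k,l}$.
\end{proof}

The proof of the main theorem uses $\Phi$ twice. It first bounds the regret with respect to the estimates, and then shows that the estimates are nearly optimistic for all limits simultaneously.

\thmMain*
\begin{proof}
Let $\ell=\log(3/\delta)$. Lemma~\ref{lem:log} and~\eqref{eq:par} give $\kappa_t\le32\eta nH^2/\gamma=1/4$. By Lemma~\ref{lem:estlip}, $\tilde u_t$ is then nonnegative and $32Z_t$-Lipschitz, so Lemma~\ref{lem:pot}(c) applies to $\tilde u_t$ with $\kappa=\kappa_t$. Also,
\[
\Psi=\frac{H2^{H+1}\log n}\eta\le\frac{4CH\log n}\eta.
\]

\emph{Step 1: the estimated revenues.} Let $Y_t=\ip{p_t}{\hat u_t}$, which lies in $[0,2C\Lambda]$ by Lemma~\ref{lem:log}. Since $(1+2\kappa_t)(1+4\kappa_t)\le1+8\kappa_t$, Lemma~\ref{lem:pot}(a,c) gives
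\begin{equation}\label{eq:s1}
\max_b\sum_{t=1}^T\tilde u_t(b)\le\Psi+\sum_{t=1}^T(1+8\kappa_t)Y_t\le\Psi+\sum_{t=1}^TY_t+16C\Lambda\sum_{t=1}^T\kappa_t.
\end{equation}

\emph{Step 2: optimism.} Let $W_t=\sum_{s\le t}(u_s-\tilde u_s)$, $\pi_t=p[W_{t-1}+u_t]$ and $X_t=\ip{\pi_t}{\hat u_t}$. The distribution $\pi_t$ is fixed before $B_t$ is drawn, so $\E_t[X_t]=\ip{\pi_t}{u_t}$. Take $F=W_{t-1}+u_t$ in Lemma~\ref{lem:pot}. The first inequality of part (b) with $f=-u_t$, and the second inequality of part (c) with $f=\tilde u_t$, give
\begin{align*}
\Phi(W_{t-1}+u_t)-\Phi(W_{t-1})&\le\E_t[X_t],\\
\Phi(W_t)-\Phi(W_{t-1}+u_t)&\le-(1-\kappa_t)(1+4\kappa_t)X_t\le-(1+\kappa_t)X_t.
\end{align*}
Put $\lambda=32\eta H/C$ and $y_t=\lambda X_t$. Lemma~\ref{lem:estlip} gives $0\le y_t\le\kappa_t\le1/4$. Therefore
\[
\lambda\big(\Phi(W_t)-\Phi(W_{t-1})\big)\le\E_t[y_t]-y_t-y_t^2.
\]
Since $e^{-y-y^2}\le1-y$ on $[0,1/2]$, it follows that
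\[
\E_t\big[e^{\lambda(\Phi(W_t)-\Phi(W_{t-1}))}\big]\le e^{\E_t[y_t]}\big(1-\E_t[y_t]\big)\le1.
\]
Hence $\E[e^{\lambda\Phi(W_T)}]\le1$. By Markov's inequality and Lemma~\ref{lem:pot}(a), with probability at least $1-\delta/3$,
\begin{equation}\label{eq:s2}
\max_b\sum_{t=1}^T\big(u_t(b)-\tilde u_t(b)\big)\le\Psi+\frac\ell\lambda.
\end{equation}

\emph{Step 3: the learner's terms.} By Lemma~\ref{lem:log}, $\E_t[e^{\kappa_t}]\le1+2\E_t[\kappa_t]\le\exp(64\eta Hn\Lambda)$. Markov's inequality then shows that, with probability at least $1-\delta/3$,
\begin{equation}\label{eq:s3}
\sum_{t=1}^T\kappa_t\le64\eta Hn\Lambda T+\ell=\tfrac12H\sqrt{nT}+\ell.
\end{equation}
The variable $Y_t-u_t(B_t)$ lies in $[-C,2C\Lambda]$, and its conditional mean is $\ip{p_t}{u_t}-\ip{q_t}{u_t}\le\gamma C$. By the Azuma--Hoeffding inequality, with probability at least $1-\delta/3$,
\begin{equation}\label{eq:s4}
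\sum_{t=1}^T\big(Y_t-u_t(B_t)\big)\le\gamma CT+3C\Lambda\sqrt{T\ell}.
\end{equation}

\emph{Conclusion.} Combine \eqref{eq:s1}--\eqref{eq:s4}. With probability at least $1-\delta$,
\[
R_T\le2\Psi+\frac\ell\lambda+8CH\Lambda\sqrt{nT}+16C\Lambda\ell+\gamma CT+3C\Lambda\sqrt{T\ell}.
\]
Here $2\Psi\le1024\,CH\Lambda\sqrt{nT}\log n$, $\ell/\lambda\le4C\Lambda\sqrt{nT}\,\ell$ and $\gamma CT\le CH\sqrt{nT}$. Every term is thus $\cO(CH\Lambda\sqrt{nT}\log(n/\delta))$, as claimed.
\end{proof}

\section{Lower Bounds}\label{app:lb}

Call the classes $1,\dots,n-1$ \emph{low}. Each flight below carries a sign $\xi$, with $d_n=0$ if $\xi=1$ and $d_n=C$ if $\xi=-1$. If a control sells $S$ seats to the low classes, its revenue is at most
\begin{equation}\label{eq:rev}
C\ind{\xi=-1}+\tfrac12\xi S,
\end{equation}
with equality for booking limits. Since class $n$ arrives last, $S$ depends only on the control and on the low demands.

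The first proof follows the halving construction of \citet{bendavid}.

\thmLBfull*
\begin{proof}
Let $M=\min\{T,\lfloor\log_2n\rfloor\}$. We use $M$ phases of $\tau=\lfloor T/M\rfloor\ge T/(2M)$ flights, and leave any remaining flights without demand. The signs are independent and uniform.

Maintain an interval of indices, initially $\{1,\dots,2^M\}$. In each phase, let $\nu$ be the largest index in the lower half of the interval, and set $d_j=C\ind{j\le\nu}$ for $j<n$. The limits $\beta^a$ then have $S=C\ind{a\le\nu}$. After the phase, keep the lower half if the sum $\Xi$ of the signs in the phase is positive, and the upper half otherwise.

In every phase, the index that survives to the end collects $\frac C2\max\{\Xi,0\}$ from the second term of~\eqref{eq:rev}. For the learner, this term has mean zero. Khintchine's inequality $\E|\Xi|\ge\sqrt{\tau/2}$ now gives $\E[R_T]\ge\frac{CM}4\sqrt{\tau/2}\ge\frac C8\sqrt{MT}$.
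\end{proof}

The censored lower bound rests on the next lemma. Its last step is the change-of-measure argument of \citet{auer}.

\begin{lemma}\label{lem:lb}
Let $16\le m\le n-1$ and $T\ge m^5\min\{m,C\}^2$. For every learner with censored feedback, there are a distribution of i.i.d.\ flights and an index $a\in[m]$ such that $\beta^a$ earns at least $C\sqrt{mT}/512$ more than the learner in expectation.
\end{lemma}
\begin{proof}
Classes $m+1,\dots,n-1$ have no demand. Let $\theta=\lceil C/(2m)\rceil$, so that
\begin{equation}\label{eq:theta}
1\le\theta\le C,\qquad m(\theta-1)\le\frac C2,\qquad\theta\ge\frac C{2\min\{m,C\}}.
\end{equation}

\emph{The distributions.} The base distribution $\cD_0$ mixes three types of flight.
\begin{itemize}
\item \emph{Signal}, with probability $1/2$. The sign is uniform. Independently, an index $\nu$ equals $0$ with probability $1/3$, equals $m$ with probability $1/3$, and is otherwise uniform on $\{0,\dots,m\}$. Set $d_j=C$ for $j\le\nu$ and $d_j=\theta-1$ for $\nu<j\le m$.
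\item \emph{Toll}, with probability $1/4$. The sign and an index $k\in[m]$ are independent and uniform. Set $d_j=C$ for $j<k$, $d_k=\theta\ind{\xi=-1}$, and $d_j=0$ for $k<j\le m$.
\item \emph{Refund}, with probability $1/4$. Set $d_j=C$ for all $j\le m$. The sign has mean $\theta/(2mC)$.
\end{itemize}
Let $\mu=\frac1{64}\sqrt{m/T}$, which is at most $1/(48m)$. For $a\in[m]$, obtain $\cD_a$ from $\cD_0$ by moving mass $\mu$ from the signal flight with $(\nu,\xi)=(a-1,1)$ to the one with $(\nu,\xi)=(a,1)$. This is possible because each of these flights has mass at least $1/(12(m+1))\ge1/(24m)$ under $\cD_0$.

\emph{The revenue of a control.} Fix a deterministic control. Let $o_1,\dots,o_m$ be its sales when $d_1=\dots=d_m=C$, so that $\sum_jo_j\le C$. Whenever its earlier sales are $o_1,\dots,o_{j-1}$, the control offers $o_j$ seats to class $j$. Say that it \emph{probes} class $j$ if $o_j\ge\theta$, and let $N$ be the number of classes that it probes.

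Under $\cD_0$, the mean of $\xi S$ on signal flights is zero. On a toll flight, $S=\sum_{j<k}o_j+\min\{o_k,\theta\}\ind{\xi=-1}$. On a refund flight, $S=\sum_jo_j$. With $K=C\Pr_{\cD_0}(\xi=-1)$, the mean of~\eqref{eq:rev} under $\cD_0$ is therefore
\begin{equation}\label{eq:toll}
K-\frac1{16m}\sum_{j=1}^m\Big(\min\{o_j,\theta\}-\frac{\theta o_j}C\Big)\le K-\frac\theta{16m}(N-1)_+,
\end{equation}
where $(y)_+=\max\{y,0\}$. The inequality holds because each summand is nonnegative and the sum is at least $N\theta-\theta$. Each $\beta^a$ with $a\in[m]$ earns exactly $K$.

Passing from $\cD_0$ to $\cD_a$ changes the mean of~\eqref{eq:rev} by $\frac\mu2(S^a-S^{a-1})$, where $S^\nu$ denotes the low sales on the signal flight with index $\nu$. These two flights differ only in $d_a$, and on both the control offers $o_a$ seats to class $a$. If it does not probe $a$, then $S^a=S^{a-1}$. For $\beta^a$, we have $S^a=C$ and $S^{a-1}\le m(\theta-1)\le C/2$. Thus, in expectation under $\cD_a$,
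\begin{equation}\label{eq:gap}
\beta^a\text{ earns at least }K+\frac{\mu C}4,\qquad
\text{any control earns at most }K+\frac{\mu C}2\ind{\text{it probes }a}.
\end{equation}

\emph{The information in one flight.} Give the learner the type and the sign of the flight, and on toll and refund flights the entire demand vector. On a signal flight, give it the first probed class $J>\nu$, with $J=\infty$ if there is none. This observation determines the sales: classes $j<J$ buy $o_j$ seats, and classes $J\le j\le m$ have demand $\theta-1$.

If $a$ is not probed, then $\nu=a-1$ and $\nu=a$ give the same $J$, so the observation has the same law under $\cD_0$ and $\cD_a$. If $a$ is probed, the two laws differ by $\mu$ on exactly two outcomes. Under $\cD_0$, each of these has probability at least $1/(24m)$. If $a$ is the only probed class, they correspond to $\nu<a$ and $\nu\ge a$, and each has probability at least $1/12$. Under $\cD_a$, the probabilities are at least half as large.

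We use the inequality $\mathrm{KL}(P\|Q)\le\sum_\omega(P(\omega)-Q(\omega))^2/Q(\omega)$, with $P$ and $Q$ the laws under $\cD_0$ and $\cD_a$. For a probed class $a$, it bounds the divergence by $48\mu^2$ if $N=1$, and by $96m\mu^2$ in general. Since $N\le2(N-1)$ for $N\ge2$, the sum of the divergences over $a\in[m]$ is at most
\begin{equation}\label{eq:kl}
48\mu^2\big(1+4m(N-1)_+\big).
\end{equation}

\emph{Conclusion.} Include the learner's random seed in its history, so that each flight uses a deterministic control determined by the history. Let $\mathbb P_a$ be the law of the history under $\cD_a$, and $\E^a$ the corresponding expectation. Let $N_t$ be the number of classes probed on flight $t$, let $T_a$ be the number of flights on which $a$ is probed, and let $X=\E^0[\sum_t(N_t-1)_+]$.

Suppose first that $X\ge T/(4m)$. By~\eqref{eq:toll}, \eqref{eq:theta} and the assumption on $T$, under $\cD_0$ the learner trails $\beta^1$ by at least
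\[
\frac{\theta T}{64m^2}\ge\frac{CT}{128m^2\min\{m,C\}}\ge\frac{C\sqrt{mT}}{128}.
\]

Suppose now that $X<T/(4m)$. Then $\sum_a\E^0[T_a]\le T+X\le2T$. The chain rule and~\eqref{eq:kl} give $\sum_a\mathrm{KL}(\mathbb P_0\|\mathbb P_a)\le96\mu^2T$. By the inequalities of Pinsker and Jensen,
\[
\frac1m\sum_{a=1}^m\E^a[T_a]\le\frac{2T}m+T\sqrt{\frac{48\mu^2T}m}\le\frac T8+\frac T8.
\]
Choose $a$ with $\E^a[T_a]\le T/4$. By~\eqref{eq:gap}, under $\cD_a$ the learner trails $\beta^a$ by at least $\mu CT/8=C\sqrt{mT}/512$.
\end{proof}

\thmLBcens*
\begin{proof}
The construction of Theorem~\ref{thm:lbfull} with a single phase has i.i.d.\ flights and gives $\E[R_T]\ge C\sqrt T/8$. Hence the bound $\E[R_T]\ge C\sqrt{mT}/512$ implied by Lemma~\ref{lem:lb} is also available for $1\le m<16$. For the first claim, take $m=\min\{n-1,\lfloor T^{1/7}\rfloor\}$, which is at least $\frac12\min\{n,T^{1/7}\}$. For the second, take $m=n-1$.
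\end{proof}

\begin{remark}
Lemma~\ref{lem:lb} does not rely on ties between fares. Suppose that $r_n=1$ and that $m$ classes have fares in $[\alpha,1/2]$ for some $\alpha>0$. Use them as the $m$ low classes with demand. On each flight, draw an independent uniform $U\in[0,1]$. Erase the demand of such a class $j$ if $U>\alpha/r_j$, and that of class $n$ if $U>2\alpha$. The erased classes form a suffix, so earlier sales are unaffected. Every control then earns $2\alpha$ times its original expected revenue, and its feedback is a function of the original feedback and $U$. The lemma thus holds with an extra factor $2\alpha$. In particular, the evenly spaced fares $r_j=j/n$ force regret $\Omega(C\sqrt{nT})$ for $n\ge64$ and $T\ge n^7$.
\end{remark}

\thmHard*
\begin{proof}
We reduce from Max-Cut on a graph with vertex set $[m]$ and edge set $E\ne\emptyset$. Let $n=m+2$ and $C=m+1$. Under limits $b$, the cumulative sales satisfy $S_j=\min\{S_{j-1}+d_j,b_j\}$ with $S_0=0$. The low sales are therefore
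\[
S=\min_{0\le k\le m+1}\big(b_k+d_{k+1}+\dots+d_{m+1}\big).
\]
For $A\subseteq[m]$, define low demands $d^A_k=1+\ind{k\in A}-\ind{k-1\in A}\ge0$ for $k\in[m+1]$. Then $d^A_{k+1}+\dots+d^A_{m+1}=C-k-\ind{k\in A}$. Let
\[
z(b)=\min_{0\le k\le m+1}(b_k-k),\qquad M(b)=\{k\in[m]:b_k-k=z(b)\}.
\]
By integrality, the low sales under $d^A$ equal $C+z(b)-\ind{A\cap M(b)\ne\emptyset}$. Every set $M\subseteq[m]$ occurs as $M(b)$: take $b_k=k+\ind{k\notin M}$ for $k\le m$, and $b_{m+1}=b_n=C$.

For each edge $\{k,l\}$, create four flights: one each with $(A,\xi)=(\{k\},1)$ and $(A,\xi)=(\{l\},1)$, and two with $(A,\xi)=(\{k,l\},-1)$. By~\eqref{eq:rev}, their total revenue is $2C+\frac12$ if exactly one of $k$ and $l$ lies in $M(b)$, and $2C$ otherwise. A flight drawn uniformly from all $4|E|$ flights thus has expected revenue
\[
\frac C2+\frac{\mathrm{cut}(M(b))}{8|E|}.
\]
Run the learner on i.i.d.\ flights from this distribution. For some $T$ polynomial in $m$, its expected regret is at most $T/(16|E|)$. Each round in which $M(B_t)$ is not a maximum cut costs at least $1/(8|E|)$ in expected revenue. With probability at least $1/2$, one of the sets $M(B_1),\dots,M(B_T)$ is therefore a maximum cut. Since cut values can be checked exactly, the decision version of Max-Cut is in $\mathrm{RP}$.
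\end{proof}

\end{document}
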